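\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\ep{\varepsilon}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}

\begin{document}

\title{The integrable cases of relativistic motion\\ in a homogeneous potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all real rational homogeneous potentials $V$ of non-zero degree $k$ for which the Hamiltonian $\sqrt{1+p^2}+V(q)$ is Liouville integrable with rational, or even algebraic, first integrals. In any number of degrees of freedom they are, up to a rotation, $c\,q_1^k$ and, for even $k$, $c\,(q_1^2+\dots+q_r^2)^{k/2}$. The same list is valid for complex potentials whose gradient is not identically isotropic. For two degrees of freedom we obtain the complete list for all complex potentials, and it confirms an expectation of Przybylska, Szumi\'nski and Maciejewski. Their necessary conditions admit infinitely many eigenvalues of the scaled Hessian at a Darboux point. We show that only $0$ and $1$ occur. The proof does not use Darboux points. It is based on the motion near the zeros and poles of the potential.
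\end{abstract}

\begin{quotation}
\noindent\textbf{Many homogeneous potentials are integrable in Newtonian mechanics, and their classification is still incomplete. In special relativity the question has a short answer. A real rational homogeneous potential of non-zero degree is integrable exactly when it is a multiple of a power of the distance to a linear subspace. Its integrability is then due to translations and rotations.}
\end{quotation}

\section{Introduction}

Whether an integrable Newtonian system remains integrable when its kinetic energy is replaced by the relativistic one was studied systematically by Przybylska, Szumi\'nski and Maciejewski~\cite{PSM}. They applied the Morales--Ramis theory~\cite{Morales,MR} to homogeneous potentials and obtained arithmetic conditions on the Hessian at a Darboux point. Their examples suggested that, among polynomial potentials in the plane, only radial potentials and potentials of one coordinate survive. They left this open. We know of no later result which narrows their conditions.

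The aim of this paper is to replace those conditions by a necessary and sufficient one. With the mass and the speed of light equal to one, the Hamiltonian is
\begin{equation}\label{eq:H}
H=u+V(q),\qquad u=\sqrt{1+p^2},\qquad q,p\in\C^n,\quad n\ge2,
\end{equation}
and the equations of motion are
\[
\dot q=p/u,\qquad \dot p=-V'(q).
\]
Here $a\cdot b=\sum a_ib_i$, $a^2=a\cdot a$, and $V'=\nabla V$. A vector $a$ is \emph{isotropic} if $a^2=0$. Throughout, $V\in\C(q)$ is non-zero and homogeneous of degree $k\in\Z\setminus\{0\}$.

Several of our tools have a history. The reduction of \eqref{eq:H} at fixed energy to a natural system is the relativistic Maupertuis principle~\cite{BDM,BD}. The passage to leading terms of first integrals goes back to Poincar\'e and Ziglin~\cite{Ziglin}. Melnikov integrals over complex loops were used as obstructions to integrability by Morales-Ruiz~\cite{MoralesMel} and Yagasaki~\cite{Yagasaki}. Combot~\cite{Combot1,Combot2} proved uniqueness theorems for Newtonian potentials by studying the first term in which a potential deviates from an integrable model, and we follow this strategy twice. One of our limits imitates the plane wave limit of Penrose~\cite{Penrose}. It leads to bi-homogeneous potentials, whose Newtonian integrability was studied in~\cite{CMP}.

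The paper is arranged as follows. Section~\ref{sec:examples} lists the integrable examples. Section~\ref{sec:main} recalls the theorem of~\cite{PSM} and states our results, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} contains applications. Section~\ref{sec:remarks} discusses the one class of complex potentials that we do not classify, and Section~\ref{sec:concl} concludes. The Appendix treats bi-homogeneous potentials.

\section{Analysis of certain potentials}\label{sec:examples}

\subsection{Powers of the distance to a subspace}

Let
\begin{equation}\label{eq:models}
V=c\,q_1^k,\qquad\text{or}\qquad V=c\,(q_1^2+\dots+q_r^2)^{k/2},\quad k\text{ even},\quad 2\le r\le n,
\end{equation}
and put $r=1$ in the first case. The $n$ functions
\[
H,\qquad p_{r+1},\dots,p_n,\qquad \sum_{i<j\le s}(q_ip_j-q_jp_i)^2,\quad s=2,\dots,r,
\]
are independent and commute. So these potentials are integrable, with first integrals rational in $(q,p,u)$.

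\subsection{Potentials of isotropic coordinates}\label{ssec:iso}

Let $z_j=q_{2j-1}+\rmi q_{2j}$ and $\pi_j=p_{2j-1}+\rmi p_{2j}$ for $j=1,\dots,s$, where $2s\le n$. Every potential $V(z_1,\dots,z_s)$ is integrable, with commuting first integrals
\[
H,\qquad \pi_1,\dots,\pi_s,\qquad p_{2s+1},\dots,p_n,\qquad z_j\pi_1-z_1\pi_j,\quad j=2,\dots,s.
\]
These potentials satisfy $V'\cdot V'\equiv0$. No non-constant real potential has this property.

\section{Main results}\label{sec:main}

A \emph{Darboux point} is a vector $d\ne0$ at which $V$ is holomorphic and $V'(d)=\gamma d$ with $\gamma\neq0$. The matrix $\gamma^{-1}V''(d)$ has the trivial eigenvalue $k-1$, with eigenvector $d$. Its other $n-1$ eigenvalues are called non-trivial. Let $\mathcal J$ be the set of integers of the form
\[
3kl(2l+1)+\tfrac12\Bigl[1\pm(4l+1)\sqrt{4k^2l(2l+1)+1}\Bigr],\qquad l\in\Z.
\]

\begin{theorem}[\cite{PSM}]\label{thm:PSM}
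Suppose that \eqref{eq:H} is Liouville integrable with first integrals rational in $(q,p,u)$. If $|k|>2$, the non-trivial eigenvalues at a Darboux point belong to $\mathcal J$. If $|k|\le 2$, they belong to $\mathcal J\cup\mathcal J_k$. Here $\mathcal J_1$ is the set of square triangular numbers, $\mathcal J_2$ is the set of triangular numbers, and $\mathcal J_{-k}=1-\mathcal J_k$.
\end{theorem}

For example, $\mathcal J=\{0,1,5,40,176,\dots\}$ for $k=3$. We do not use Theorem~\ref{thm:PSM}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $V\in\C(q)$ be homogeneous of degree $k\in\Z\setminus\{0\}$, and let $V'\cdot V'\not\equiv0$. The following statements are equivalent.
\begin{itemize}
\item[(a)] Hamiltonian \eqref{eq:H} is Liouville integrable with first integrals rational in $(q,p,u)$.
\item[(b)] It is Liouville integrable with first integrals algebraic in $(q,p)$.
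\item[(c)] An orthogonal change of coordinates brings $V$ to one of the forms \eqref{eq:models}.
\end{itemize}
If $V$ is real, the hypothesis $V'\cdot V'\not\equiv0$ holds automatically, and the change of coordinates and the constant $c$ can be taken real.
\end{theorem}

The next two statements need no hypothesis on $V'\cdot V'$. Integrability may be understood in either sense, (a) or (b).

\begin{corollary}\label{cor:plane}
For $n=2$, Hamiltonian \eqref{eq:H} is integrable if and only if $V=(\alpha q_1+\beta q_2)^k$ with $\alpha,\beta\in\C$, or $k$ is even and $V=c\,(q_1^2+q_2^2)^{k/2}$.
\end{corollary}

\begin{corollary}\label{cor:eig}
If \eqref{eq:H} is integrable, then at every Darboux point the matrix $\gamma^{-1}V''(d)$ is diagonalisable, and each non-trivial eigenvalue equals $0$ or $1$.
\end{corollary}

Both values occur for the potentials \eqref{eq:models}, so Corollary~\ref{cor:eig} cannot be improved.

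\section{Proof of the main theorem}\label{sec:proof}

We have seen that (c) implies (a), and (a) clearly implies (b). To show that (b) implies (c), we first pass to a natural system with two free parameters. This freedom lets us magnify any component of the zero or polar set of $V$. We then show that one suitably chosen component determines the whole potential.

\subsection{The natural system and its limits}

Below, a Hamiltonian $K$ is an algebraic function of $2n$ canonical variables and possibly of some parameters. It is \emph{integrable} if there are algebraic functions $F_1,\dots,F_n$ of the same arguments which are independent as functions of the canonical variables and commute with each other and with $K$. The algebraic closure $\cF$ of the field generated by the $F_i$ and the parameters is called a \emph{Lagrangian field} of $K$.

An algebraic function which commutes with $\cF$ belongs to $\cF$, because its differential is a combination of the $\rmd F_i$. In particular $K\in\cF$. Integrability is preserved by algebraic canonical transformations, and by substitutions such as $B\mapsto\ep^sB$ which keep the parameters independent.

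If $K$ is rational and $F$ is an algebraic first integral, then the coefficients of the minimal polynomial of $F$ are rational first integrals. To see this, differentiate the polynomial along the flow. Hence, if generic trajectories are Zariski dense in the common levels of some first integrals, then every algebraic first integral is a function of these.

\begin{lemma}\label{lem:natural}
If \eqref{eq:H} is integrable, then so is
\begin{equation}\label{eq:K}
K_V=\tfrac12p^2-\tfrac12\bigl(A-BV(q)\bigr)^2,
\end{equation}
with $A$ and $B$ as parameters.
\end{lemma}

\begin{proof}
We may assume that $F_1=H$. Put $M=\sqrt{-2K_V}$ and $\sigma^k=B/M$. The map $(q,p)\mapsto(\sigma q,p/M)$, with $u=(A-BV(q))/M$, sends a level of $K_V$ to the level $H=A/M$. On that level it multiplies the symplectic form by the constant $\sigma/M$. So the generic common levels of $K_V$ and of the pull-backs of $F_2,\dots,F_n$ are Lagrangian. These $n$ algebraic functions are therefore independent and commute.
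\end{proof}

\begin{lemma}\label{lem:limit}
Let $K=K_0+\ep^NK_1+o(\ep^N)$, $N>0$, be integrable, where $\ep$ is one of the parameters. Then $K_0$ is integrable. It has a Lagrangian field $\cF_0$ such that, for every $f\in\cF_0$, we have $\{f,K_1\}=\{K_0,g\}$ with an algebraic function $g$.
\end{lemma}

\begin{proof}
Expand algebraic functions in Puiseux series in $\ep$. The coefficients are algebraic functions of the other arguments. Let $\cF_0$ consist of the finite limits, as $\ep\to0$, of elements of $\cF$. This is an algebraically closed field of commuting first integrals of $K_0$.

Functions not involving $\ep$ which are algebraically independent over $\cF_0$ are also independent over $\cF$. Indeed, a relation over $\cF$ can be divided by its coefficient of lowest order, and then we let $\ep\to0$. So there are at most $n$ such functions, and $\cF_0$ contains $n$ functions independent over the parameters. Finally, let $F\in\cF$ tend to $f$, and let $g$ be the coefficient of $\ep^N$ in $F$. The coefficient of $\ep^N$ in $\{F,K\}=0$ is $\{f,K_1\}+\{g,K_0\}$.
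\end{proof}

We use the last assertion as a \emph{residue test}. Suppose that a generic solution of $K_0$ and the time $t$ are meromorphic functions of a local parameter $s$. Along the solution, $g$ is a Puiseux series in $s$. Hence the form $\{f,K_1\}\,\rmd t=\pm\rmd g$ has zero residue at $s=0$.

\begin{lemma}\label{lem:dummy}
Let $K$ be a non-constant Hamiltonian with two degrees of freedom. If it is integrable when regarded as a function of $l$ additional pairs of canonical variables, then it is integrable.
\end{lemma}

\begin{proof}
If all elements of $\cF$ were functions of $K$ and the additional variables, at most $l+1$ of them could be independent, since they commute. So some $F\in\cF$ is independent of $K$ in the original variables. Fix generic values of the additional ones.
\end{proof}

\subsection{Commuting periods}

The levels of \eqref{eq:K} are the hypersurfaces
\begin{equation}\label{eq:level}
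p^2=c_0+c_1V+c_2V^2,
\end{equation}
where all three coefficients can be chosen generically. The next lemma does not use homogeneity.

\begin{lemma}\label{lem:periods}
Let $V$ be rational and $K_V$ integrable. Let $c_i=\hat c_i\ep^{n_i}$ with generic $\hat c_i$ and integer $n_i$. Let $D$ be a connected Riemann surface and $\Omega\subset\C^{2n-2}$ a ball. Suppose that, for small $\ep\ne0$, the level \eqref{eq:level} has a locally biholomorphic parametrisation by $D\times\Omega$, meromorphic at $\ep=0$, in which
\[
p\cdot\rmd q=C\ep^{s_0}\bigl(\theta_0+\ep^s\theta_1+O(\ep^{s+1})\bigr)+\text{a closed form}.
\]
Here $s\ge1$, $C\neq0$, and $\omega=\rmd\theta_0$ is a symplectic form on $\Omega$. Then the functions $M_\gamma=\oint_\gamma\theta_1$ on $\Omega$, for loops $\gamma\subset D$, commute with respect to $\omega$.
\end{lemma}

\begin{proof}
Let $\phi_j$ be the coefficients of the minimal polynomials of $F_1,\dots,F_n$. They are rational first integrals. At a generic point of a generic level, a vector annihilating all $\phi_j$ annihilates all $F_i$. So the symplectic form vanishes on the common kernel of the $\rmd\phi_j$. Since the $\hat c_i$ are generic, this holds at generic points of a section $\{x_*\}\times\Omega$ for generic $x_*\in D$.

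Trajectories are characteristic curves of $\rmd(p\cdot\rmd q)$. In a local coordinate $x$ on $D$ they are tangent to $\partial_x+\ep^sY+O(\ep^{s+1})$, where
\[
\iota_Y\omega=\rmd_\Omega\bigl(\theta_1(\partial_x)\bigr)-\partial_x(\theta_1|_\Omega).
\]
The last term integrates to zero over a loop. So the return map of the section along $\gamma$ is $P_\gamma=\mathrm{id}+\ep^sY_\gamma+O(\ep^{s+1})$, where $\iota_{Y_\gamma}\omega=\rmd M_\gamma$.

On the section, the $\phi_j$ are Laurent series in $\ep^{1/2}$ with meromorphic coefficients. The pull-back $P_\gamma^*$ is an automorphism of the field of such series, and it fixes each $\phi_j$. Therefore the formal vector field
\[
\log P_\gamma^*=\sum_{i\ge1}\frac{(-1)^{i+1}}{i}(P_\gamma^*-1)^i=\ep^sY_\gamma+O(\ep^{s+1})
\]
annihilates each $\phi_j$. The vanishing of a bilinear form on the kernel of a matrix survives an extension of the field. So the symplectic form of the section vanishes on the pair $\log P_\gamma^*$, $\log P_{\gamma'}^*$. The leading term of this identity is $\omega(Y_\gamma,Y_{\gamma'})=0$.
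\end{proof}

\subsection{Normal coordinates}

From now on $K_V$ is assumed integrable. Let $x$ be a local function of $q$ with $\nu=(\nabla x)^2\neq0$. Let $y=(y_1,\dots,y_{n-1})$ be coordinates which are constant along the gradient lines of $x$, and let $\eta$ be their momenta. Then $p^2=\nu p_x^2+\eta\cdot\Gamma\eta$ with an invertible symmetric matrix $\Gamma$.

We shall construct families of such charts, holomorphic in $\ep$, with $x$ in a domain $D_0\subset\C\setminus\{0\}$. It suffices that the charts exist over each compact part of $D_0$ for small $\ep$ and $y$. After $V$ and $p^2$ are multiplied by factors of the form $c\ep^s$, the charts will satisfy
\begin{equation}\label{eq:chart}
V=x^\kappa,\qquad \Gamma=\Gamma_0(x,y)+O(\ep),\qquad
\nu=\nu_*(x,\ep)+\ep^NR(x,y)+O(\ep^{N+1}).
\end{equation}
Here $\kappa\in\Z\setminus\{0\}$, $N\geq1$, $\nu_*(x,0)=1$, and $\Gamma_0$ is invertible. Put $\rho=\partial_yR$ and $Q_x=\eta\cdot\Gamma_0(x,y)\eta$. We suppress the argument $y$.

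\begin{proposition}\label{prop:normal}
Assume \eqref{eq:chart}, and let $x_0\in D_0$. Call the solutions of $x^\kappa=x_0^\kappa$ roots.
\begin{itemize}
\item[(i)] Let $\lambda\subset D_0$ be a simple arc from $x_0$ to another root with no roots in between, or a closed curve which avoids the roots. Then $\int_\lambda\rho(x)(x^\kappa-x_0^\kappa)\,\rmd x=0$.
\item[(ii)] If $\kappa$ is even and $-x_0\in D_0$, then
\[
\Gamma_0(x_0)\rho(-x_0)=\Gamma_0(-x_0)\rho(x_0),\qquad \{Q_{x_0},Q_{-x_0}\}=0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Phi=(x^\kappa-a)(x^\kappa-b)$, and take the level $\nu p_x^2+\eta\cdot\Gamma\eta=C\Phi$ with generic $C,a,b$. Rescale the momenta to remove $C$. Put $\ep=\delta^2$ and replace $\eta$ by $\delta^N\eta$. Then
\[
p\cdot\rmd q=\sqrt{\Phi/\nu_*}\,\rmd x+\delta^N\Bigl(\eta\cdot\rmd y-\frac{\delta^N}2\Bigl(\frac{Q_x}{\sqrt\Phi}+R\sqrt\Phi\Bigr)\rmd x+O(\delta^{N+1})\Bigr).
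\]
The first form is closed. By Lemma~\ref{lem:periods}, the functions $\oint_\gamma(Q_x/\sqrt\Phi+R\sqrt\Phi)\,\rmd x$ commute, for loops $\gamma$ on the Riemann surface of $\sqrt\Phi$ over $D_0$. By continuity, $a$ and $b$ need not be generic. The parts of the bracket which are cubic and linear in $\eta$ vanish separately:
\begin{gather}
\Bigl\{\oint_\gamma \frac{Q_x\,\rmd x}{\sqrt\Phi},\oint_{\gamma'}\frac{Q_x\,\rmd x}{\sqrt\Phi}\Bigr\}=0,\label{eq:cubic}\\
\oint_\gamma\frac{\Gamma_0\,\rmd x}{\sqrt\Phi}\oint_{\gamma'}\rho\sqrt\Phi\,\rmd x=
\oint_{\gamma'}\frac{\Gamma_0\,\rmd x}{\sqrt\Phi}\oint_{\gamma}\rho\sqrt\Phi\,\rmd x.\label{eq:linear}
\end{gather}

Let $a,b=x_0^\kappa\pm\sigma$ with $\sigma\to0$, so that $\Phi=(x^\kappa-x_0^\kappa)^2-\sigma^2$. On a small fixed circle about a root $x_1$, for holomorphic $f$,
\begin{equation}\label{eq:circle}
\oint\frac{f\,\rmd x}{\sqrt\Phi}=\frac{2\pi\rmi f(x_1)}{\kappa x_1^{\kappa-1}}+O(\sigma^2),\qquad
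\oint f\sqrt\Phi\,\rmd x=-\frac{\sigma^2}{2}\,\frac{2\pi\rmi f(x_1)}{\kappa x_1^{\kappa-1}}+O(\sigma^4).
\end{equation}
Taking for $\gamma$ and $\gamma'$ the circles about $x_0$ and $-x_0$ in \eqref{eq:cubic} and \eqref{eq:linear}, we obtain (ii).

For (i), let $\gamma$ be the circle about $x_0$. If $\lambda$ is closed, let $\gamma'=\lambda$. Otherwise let $\gamma'$ run along $\lambda$ and back, around one branch point near each end. Then $\oint_{\gamma'}\rho\sqrt\Phi\,\rmd x$ tends to a non-zero multiple of the integral in (i). The right-hand side of \eqref{eq:linear} is $O(\sigma^2\log\sigma)$. Since $\Gamma_0(x_0)$ is invertible, (i) follows.
\end{proof}

\subsection{A component with non-isotropic normal}

Let $Z$ be an irreducible component of the divisor of zeros and poles of $V$, and let $m\ne0$ be the order of $V$ along $Z$. The hypersurface $Z$ is a cone. Near a generic point $e\in Z$, the algebraic function $\Psi=V^{1/m}$ is holomorphic, vanishes simply on $Z$, and is homogeneous of degree $k/m$.

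\begin{proposition}\label{prop:noniso}
If $(\nabla\Psi)^2\not\equiv0$ on $Z$, then $V=c\,(\mathbf n\cdot q)^k$ with $\mathbf n^2=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: $m=1$ or $m=k$.} Take $x=\Psi$. Take for $y$ coordinates on $Z$ centred at $e$, extended along the gradient lines. Replace $(x,y)$ by $(\ep x,\ep y)$. This gives \eqref{eq:chart} with $\kappa=m$, $N=1$ and $D_0=\C\setminus\{0\}$. Here $\rho$ is the constant covector $\rmd\log\nu|_{T_eZ}$.

The function $\nu$ is homogeneous of degree $2(k/m-1)$, and $e\in T_eZ$. So $\rho\ne0$ if $m\neq k$. This contradicts Proposition~\ref{prop:normal}(i) unless $m=1$. Indeed, for $|m|\ge2$ and a root $x_1\neq x_0$,
\[
\int_{x_0}^{x_1}(x^m-x_0^m)\,\rmd x=\frac{m}{m+1}\,x_0^m(x_0-x_1)\ne0,
\]
and for $m=-1$ the integral over a small circle about $0$ equals $2\pi\rmi$.

\emph{Step 2: fast motion along $e$.} The cone $q^2=0$ has isotropic normals, so we may assume that $e^2=1$. Let $\mathbf n$ be a unit normal to $Z$ at $e$. It is orthogonal to $e$. We now write $q=xe+w$ with $w\perp e$, and $w=y\mathbf n+w'$ with $w'\perp\mathbf n$. Then
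\begin{equation}\label{eq:exp}
V=c\,x^{k-m}y^m\bigl(1+x^{-N}R(w)+O(x^{-N-1})\bigr)\qquad\text{as } x\to\infty,
\end{equation}
where $N\geq 1$ and $R$ is rational. Either the bracket is identically $1$, or we can choose $N$ so that $R\neq0$.

Introduce canonical variables $(t,E)$ by
\[
t=x/p_x,\qquad \tfrac12p_x^2=\tfrac12\ep^{-2}+E,\qquad\text{so that}\qquad x=\ep^{-1}t\sqrt{1+2\ep^2E}.
\]
Absorb $c\ep^{m-k}$ in $B$ and drop the constant $\frac12\ep^{-2}$. By Lemma~\ref{lem:limit}, the limit
\begin{equation}\label{eq:timedep}
E+\tfrac12p_y^2+\tfrac12p'^2-\tfrac12\bigl(A-Bt^{k-m}y^m\bigr)^2
\end{equation}
is integrable. Here $p'$ is conjugate to $w'$, and $t$ is the time.

\emph{Step 3: $m=1$, $k\neq1$ is impossible.} In the canonical variables $E+\frac12p'^2$ and $w'-tp'$, Hamiltonian \eqref{eq:timedep} does not contain the variables of the free motion. We remove them by Lemma~\ref{lem:dummy}. Then we apply Lemma~\ref{lem:limit} with $A$ as the small parameter, that is, with
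\[
K_0=E+\tfrac12p_y^2-\tfrac12B^2t^{2k-2}y^2,\qquad K_1=Bt^{k-1}y.
\]

For $\alpha\in\Z\setminus\{-4,-2,0\}$, the differential Galois group of $\ddot y=t^\alpha y$ over $\C(t)$ is $\mathrm{SL}(2,\C)$; see~\cite[Sec.~3]{SP}. So for $|k|\ge2$ the functions $t,y,\dot y$ are algebraically independent on a generic solution of $K_0$. Thus $K_0$ has no second algebraic first integral, a contradiction.

For $k=-1$ the solutions are $y=t(c_+\mathrm e^{B/t}+c_-\mathrm e^{-B/t})$. Generic trajectories are Zariski dense in the common levels of $K_0$ and $I=(tp_y-y)^2-B^2y^2/t^2$. Hence $I\in\cF_0$. However,
\[
\{I,K_1\}\,\rmd t=\pm2B^2\bigl(c_+\mathrm e^{B/t}-c_-\mathrm e^{-B/t}\bigr)\frac{\rmd t}{t}
\]
has a non-zero residue at $t=\infty$. This contradicts the residue test.

\emph{Step 4: $m=k$.} Suppose that $R\neq0$ in \eqref{eq:exp}. Apply Lemma~\ref{lem:limit} with $K_0$ given by \eqref{eq:timedep} and
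\[
K_1=t^{-N}Y(w),\qquad Y=B(A-By^k)y^kR(w).
\]
Put $h=\frac12p_y^2-\frac12(A-By^k)^2$. On a generic level of $h$, the form $\rmd t=\rmd y/p_y$ has a non-zero period, by \eqref{eq:circle}. So $y(t)$ is transcendental over $\C(t)$. Consequently every algebraic first integral of $K_0$ is a function of $E$, $h$, $p'$ and $w'-tp'$. All of these commute with $h$, so $h\in\cF_0$.

By the residue test, the form $t^{-N}p_y\,\partial_yY\,\rmd t$ has zero residue at $t=0$. This residue is a rational function of the initial data, so it vanishes identically. For $p'=0$ this says that
\[
\frac{\rmd^N}{\rmd t^N}Y\bigl(y(t),w'\bigr)=0
\]
at $t=0$. The flow of $h$ is autonomous and the initial data are arbitrary, so the equality holds for all $t$. Hence $Y(y(t),w')$ is a polynomial in $t$. Since $y(t)$ is transcendental, $Y$ does not depend on $y$. But $R$ does not depend on $A$ or $B$, so $Y$ vanishes at $y^k=A/B$. Thus $R=0$, a contradiction. We conclude that $V=cy^k$.
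\end{proof}

\subsection{A component with isotropic normal}

If $(\nabla\Psi)^2$ vanishes on $Z$, we write $(\nabla\Psi)^2=\mu\Psi$ with $\mu$ holomorphic near $e$.

\begin{proposition}\label{prop:iso}
If $(\nabla\Psi)^2=\mu\Psi$ and $\mu\not\equiv0$ on $Z$, then $k=2m$ and $V=c\,(q\cdot\Pi q)^m$, where $\Pi$ is a constant matrix with $\Pi=\Pi^T=\Pi^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the generators of $Z$.} The field $\nabla\Psi$ is tangent to $Z$, and $\Psi''\nabla\Psi=\frac12\mu\nabla\Psi$ on $Z$. So its integral curves in $Z$ are straight lines. On the line $e+v\xi$ through $e$ we have
\[
\xi^2=0,\qquad \nabla\Psi=h(v)\,\xi,\qquad \mu=2h'(v).
\]
The function $g=h^m$ is rational. Indeed, let $P=0$ be the reduced equation of $Z$ and write $V=P^mV_1$. Then $\nabla\Psi=V_1^{1/m}\nabla P$ on $Z$. As $\mu(e)\ne0$, the function $g$ is not constant. Fix $\bar\xi$ with $\bar\xi^2=0$ and $\xi\cdot\bar\xi=1$.

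\emph{Step 2: $h$ is affine.} Use algebraic coordinates $(\Psi,v,y)$ near $e$. Here $v=\bar\xi\cdot(q-e)$, and the $n-2$ functions $y$ vanish at $e$ and are constant on the generators of $Z$. Then $\nabla\Psi\cdot\nabla y=O(\Psi)$, and $\nabla\Psi\cdot\nabla v=h(v)$ on the line $\Psi=y=0$. Make the canonical substitution
\[
(\Psi,p_\Psi,y,\eta)\mapsto(\ep^3\Psi,\ep^{-3}p_\Psi,\ep y,\ep^{-1}\eta).
\]
Then $\frac12\ep^3p^2$ tends to $h'\Psi p_\Psi^2+hp_\Psi p_v$. In the coordinates $z=\Psi/h(v)$ and $v$, this expression is $p_zp_v$. After rescaling $A$ and $B$, Lemmas~\ref{lem:limit} and~\ref{lem:dummy} show that
\[
p_zp_v-\tfrac12\bigl(A-Bg(v)z^m\bigr)^2
\]
is integrable.

Let $g$ have order $j\neq0$ at a point $v_0\in\C$. Substitute $v\mapsto v_0+\ep v$, $z\mapsto z/\ep$, and rescale $B$. In the limit, $g(v)z^m$ is replaced by $v^jz^m$. By Lemma~\ref{lem:bihom} of the Appendix, $j=m$. So if $g$ has $l\geq1$ distinct zeros and poles in $\C$, then $g\sim cv^{lm}$ at infinity. The substitution $v\mapsto v/\ep$, $z\mapsto\ep z$ gives $lm=m$ in the same way. Thus $g=c(v-v_0)^m$.

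Move the origin of $v$ to $q_0=e+v_0\xi$, and multiply $V$ by a constant. We may then assume that $h=2v$, so that $\mu=4$ on this generator.

\emph{Step 3: $\mu\equiv4$ in a neighbourhood of $e$.} Put
\[
q=q_0+v\xi+\ep w+\ep^2z\bar\xi,\qquad w\perp\xi,\bar\xi.
\]
Then $\ep^{-2}\rmd q^2=2\,\rmd v\,\rmd z+\rmd w^2$. Define $x$ by
\[
x^2=\ep^{-2}\Psi=2vz+\tfrac12\,w\cdot\Psi''(q_0+v\xi)\,w+O(\ep).
\]
For the metric $2\,\rmd v\,\rmd z+\rmd w^2$ we have $\nu=(\nabla x)^2=\mu/4=1+O(\ep)$.

For $\ep=0$ and any $\tau\ne0$, the line $v=\tau x$, $z=x/(2\tau)$, $w=0$ is a gradient line of $x$. Let $D_0$ be the disc $|x|<2$ slit along the non-positive imaginary axis. The generator meets the singular locus of the divisor of $V$ in finitely many points. Choose $\tau$ so small that $\tau D_0$ contains none of them. The flow of $\nabla x/\nu$, started on the level $x=1$, then gives normal coordinates over $D_0$ with $\kappa=2m$.

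For $\ep=0$ we have $\nu=1$ in a flat space, so the levels of $x$ are parallel hypersurfaces. Hence
\[
\Gamma_0(x)=\bigl(1+(x-1)S\bigr)^{-2}\Gamma_0(1),
\]
where $S$ is the shape operator of the level $x=1$. For each eigenvalue $s$ of $S$,
\[
\bigl(1+(x-1)s\bigr)^2+\bigl(1-(x+1)s\bigr)^2=2(1-s)^2+2s^2x^2
\]
is a non-zero polynomial in $x$. So $\Gamma_0(x)+\Gamma_0(-x)$ is invertible for all but finitely many $x$.

Suppose that $\nu$ depends on $y$, and let $\ep^N$ be the first order at which it does. Then \eqref{eq:chart} holds with $\rho\not\equiv0$. By Proposition~\ref{prop:normal}(i),
\[
\int_{x_0}^{-x_0}\rho(x)(x^{2m}-x_0^{2m})\,\rmd x=0
\]
for $x_0$ near $1$. Differentiation in $x_0$ gives $\int_{x_0}^{-x_0}\rho\,\rmd x=0$. A second differentiation gives $\rho(-x_0)=-\rho(x_0)$. Part (ii) of the proposition now gives $(\Gamma_0(x_0)+\Gamma_0(-x_0))\rho(x_0)=0$. Thus $\rho\equiv0$, a contradiction.

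Therefore $\mu$ is a function of $\Psi$ alone. Both functions are homogeneous and $\Psi$ has non-zero degree, so $\mu$ is a constant times a power of $\Psi$. Since $\mu$ is finite and non-zero on $Z$, it is constant. Hence $(\nabla\Psi)^2=4\Psi$, and comparison of degrees gives $k=2m$.

\emph{Step 4: $\Psi$ is a quadratic form.} We return to the original scale and put $x=\sqrt\Psi$, so that $(\nabla x)^2=1$. Let $\Sigma$ be a small piece of the level $x=1$, with unit normal $\mathbf n=\nabla x$ and shape operator $S=\rmd\mathbf n$. The map $(x,y)\mapsto y+(x-1)\mathbf n(y)$, $y\in\Sigma$, gives a chart \eqref{eq:chart} with $\kappa=2m$ and $\nu=1$. It does not depend on $\ep$. For $D_0$ we take the plane with finitely many points removed. In this chart
\[
Q_x=(J_x\eta)^2,\qquad J_x=\bigl(1+(x-1)S\bigr)^{-1},
\]
where vectors and covectors are identified by the metric of $\Sigma$.

Let $\nabla^\Sigma$ be the Levi-Civita connection of $\Sigma$, and put $T(X_1,X_2,X_3)=(\nabla^\Sigma_{X_1}S)X_2\cdot X_3$. By the Codazzi equation, $T$ is totally symmetric. We have
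\begin{gather*}
\partial_\eta Q_x=2J_x^2\eta,\qquad \nabla^\Sigma_XQ_x=-2(x-1)\,T(X,J_x^2\eta,J_x\eta),\\
(x-1)J_x-(x'-1)J_{x'}=(x-x')J_xJ_{x'}.
\end{gather*}
It follows that
\[
\{Q_x,Q_{x'}\}=\pm4(x-x')\,T\bigl(J_x^2\eta,\;J_xJ_{x'}\eta,\;J_{x'}^2\eta\bigr).
\]
By Proposition~\ref{prop:normal}(ii), this vanishes for $x'=-x$. With $L=J_{-x}J_x^{-1}$ we get $T(\zeta,L\zeta,L^2\zeta)=0$ for all $\zeta$. After polarisation this reads
\[
T\circ\sum L^{i_1}\otimes L^{i_2}\otimes L^{i_3}=0,
\]
where the sum is over the permutations $(i_1,i_2,i_3)$ of $(0,1,2)$.

Bring $L$ to triangular form. The eigenvalues of the sum are $\sum_{i\ne j}l_il_j^2$, where $(l_1,l_2,l_3)$ runs over the triples of eigenvalues of $L$. Each of these has the form
\[
l=\frac{1+(x-1)s}{1-(x+1)s},
\]
with $s$ an eigenvalue of $S$. As $x\to0$, it tends to $1$ if $s\neq1$, and it equals $-1$ if $s=1$. So $\sum_{i\ne j}l_il_j^2$ tends to $2(\pm1\pm1\pm1)\neq0$. The sum is therefore invertible for small $x\neq0$, and $T=0$.

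On $\Sigma$ the Hessian $\Psi''$ equals $2S$ on the tangent space, and $\Psi''\mathbf n=2\mathbf n$. Differentiating along $\Sigma$, we get $\Psi'''=2T=0$ on triples of tangent vectors. Since $\Psi$ is homogeneous of degree $2$, also $\Psi'''(q,\cdot,\cdot)=0$. The vector $q$ is transversal to $\Sigma$, because $q\cdot\mathbf n=1$. Hence $\Psi'''=0$ on $\Sigma$, and by homogeneity on an open set. So $\Psi=q\cdot\Pi q$ with $\Pi$ symmetric. The identity $(\nabla\Psi)^2=4\Psi$ gives $\Pi^2=\Pi$.
\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (b). By Lemma~\ref{lem:natural}, $K_V$ is integrable. The rational function $G=(V'\cdot V')/V^2$ is non-zero and homogeneous of degree $-2$. So it has a pole along some irreducible hypersurface $Z$, which must be a component of the divisor of $V$. Near a generic point of $Z$,
\[
G=m^2(\nabla\Psi)^2/\Psi^2 .
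\]
If the pole is double, Proposition~\ref{prop:noniso} applies. If it is simple, Proposition~\ref{prop:iso} applies. In both cases $V=c\,(q\cdot\Pi q)^{k/2}$ with a symmetric projection $\Pi$, which has rank one if $k$ is odd. The image and the kernel of $\Pi$ are orthogonal and complementary, so both have orthonormal bases. This proves (c).

If $V$ is real, then $q\cdot\Pi q=k^2/G$ is real. So $\Pi$ is real, and these bases and the constant $c$ can be taken real.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
For $n=2$ we have $V'\cdot V'=(V_{q_1}+\rmi V_{q_2})(V_{q_1}-\rmi V_{q_2})$. If this vanishes identically, then $V=c\,(q_1\pm\rmi q_2)^k$, which is integrable by Section~\ref{ssec:iso}. Otherwise Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eig}]
Let $V=c\,(q\cdot\Pi q)^{k/2}$. A Darboux point satisfies $\Pi d=d$. If $k=2$, then $\gamma^{-1}V''(d)=\Pi$. Otherwise $d^2\ne0$ and $\gamma^{-1}V''(d)=\Pi+(k-2)\,dd^T/d^2$. In both cases the claim follows.

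It remains to consider $V'\cdot V'\equiv0$. Differentiation gives $V''V'=0$ and $(V'')^2+V'''(V',\cdot,\cdot)=0$. At a Darboux point, the first identity and Euler's formula force $k=1$. The second identity then reads $V''(d)^2=\gamma V''(d)$. So $\gamma^{-1}V''(d)$ is a projection.
\end{proof}

\section{Applications}\label{sec:appl}

The real oscillator $V=\sum\alpha_iq_i^2$ is integrable in the relativistic model if and only if all its non-zero coefficients are equal.

The potentials $q_1^k+\alpha q_2^k$, with $\alpha\ne0$ and $k\ge3$, are not integrable. This was shown in~\cite{PSM}, where the case $k=10$ satisfies the conditions of Theorem~\ref{thm:PSM} and needs a separate calculation. Here no exception arises.

It was conjectured in~\cite{PSM} that generic polynomial potentials are not integrable. Let $V$ be any homogeneous polynomial of degree $k\ge3$ with $V'(q)\ne0$ for all $q\in\C^n\setminus\{0\}$. Its gradient map is surjective, so $V'\cdot V'\not\equiv0$. For $k\geq3$ and $n\geq2$, the potentials \eqref{eq:models} have non-zero complex critical points. Hence $V$ is not integrable, for every $n\geq2$.

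Theorem~\ref{thm:main} also covers potentials without Darboux points, about which Theorem~\ref{thm:PSM} says nothing. An example is the non-integrable potential $V=(q_1^2+q_2^2)^2q_2/q_1$.

\section{Remarks and comments}\label{sec:remarks}

For $n\geq3$ we have not classified the complex potentials with $V'\cdot V'\equiv0$. One might expect that the integrable ones are just those of Section~\ref{ssec:iso}, whose gradients lie in a fixed totally isotropic subspace. This is false, as the following form of the classical Perazzo cubic shows.

\begin{proposition}
On $\C^7$ take coordinates $z,v\in\C^2$ and $y\in\C^3$ with $q^2=2z\cdot v+y^2$. Let
\[
V=\xi(z)\cdot y,\qquad \xi(z)=\bigl(z_1^2-z_2^2,\ \rmi(z_1^2+z_2^2),\ 2z_1z_2\bigr).
\]
Then $V'\cdot V'\equiv0$, and the values of $V'$ do not lie in a totally isotropic subspace. Nevertheless, \eqref{eq:H} is integrable with algebraic first integrals.
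\end{proposition}

\begin{proof}
The first two claims follow from $\xi(z)\cdot\xi(z')=-2(z_1z_2'-z_2z_1')^2$. Consider \eqref{eq:K} with $B=1$. The vector $\pi=p_v=\dot z$ and the function $\Delta=z_1\pi_2-z_2\pi_1$ are conserved. Put $t=z_1/\pi_1$ and $\xi_0=\xi(z-t\pi)$.

The map $\xi$ is equivariant for the covering $\mathrm{SL}(2,\C)\to\mathrm{SO}(3,\C)$. So $\xi(z)=\mathrm e^{tN}\xi_0$, where the skew-symmetric matrix $N$ is conserved, is rational in $z,\pi$, and satisfies $N^3=0$. The vector $Y=\mathrm e^{-tN}y$ satisfies
\[
(\partial_t+N)^2Y=(\xi_0\cdot Y-A)\,\xi_0 .
\]
This is an autonomous Hamiltonian system with a Hamiltonian of degree two. The characteristic polynomial of its linear part is $\lambda^2(\lambda^4+12\Delta^2)$. So it splits into three systems with one degree of freedom.

We obtain three commuting first integrals, algebraic in $y,p_y,z,\pi,A$. Together with $\pi_1,\pi_2,\Delta$ and $K_V$, they are seven independent commuting functions. The level $K_V=-\frac12$ is the level $H=A$. Replacing $A$ by $H$ in the first six functions and adding $H$, we get a complete set of commuting first integrals of $H$.
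\end{proof}

\section{Discussion and conclusions}\label{sec:concl}

Theorem~\ref{thm:main} settles the integrability problem for \eqref{eq:H} with a real rational homogeneous potential of non-zero degree in any dimension. Corollary~\ref{cor:plane} settles it for complex potentials in the plane. Corollary~\ref{cor:eig} reduces the admissible eigenvalues of Theorem~\ref{thm:PSM} to $0$ and $1$, under the same hypotheses.

The source of this rigidity is Lemma~\ref{lem:natural}. Homogeneity turns one relativistic system into the whole family of Newtonian potentials $\alpha V+\beta V^2$, and all of them must be integrable at once.

Apart from the complex potentials of Section~\ref{sec:remarks}, our results leave open potentials which are not rational or not homogeneous, and the degree $k=0$. They also do not exclude first integrals which are meromorphic but not algebraic.

\appendix
\section{Bi-homogeneous potentials}

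Lemma~\ref{lem:bihom} concerns the two-parameter family \eqref{eq:K}. Its proof is independent of the Newtonian classification in~\cite{CMP}.

\begin{lemma}\label{lem:bihom}
Let $U=z^mv^j$ with non-zero integers $m$ and $j$. If $p_zp_v-\frac12(A-BU)^2$ is integrable, then $m=j$.
\end{lemma}

\begin{proof}
Suppose that $m\neq j$. Choose $r\in\{1,2\}$ such that $\bar m=rm+1$ and $\bar\jmath=rj+1$ are non-zero. In \eqref{eq:level}, let $c_r$ be fixed and let the other two coefficients be proportional to $\ep$. Put $X=z^{\bar m}$ and $Y=v^{\bar\jmath}$. After a constant rescaling of the momenta, the level becomes
\[
p_Xp_Y=-(1+\ep\phi),\qquad \phi=b_1U^{l_1}+b_2U^{l_2},\qquad b_1b_2\neq0.
\]
Here $(l_1,l_2)=(-1,-2)$ for $r=2$, and $(l_1,l_2)=(-1,1)$ for $r=1$.

Let $D$ be the connected curve $\hat z^{\bar m}+\hat v^{\bar\jmath}=1$, $\hat z\hat v\ne0$, and put $s=\hat z^{\bar m}$. Parametrise the level by $D$ and $(z_0,v_0)$ as follows:
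\[
z=z_0\hat z,\qquad v=v_0\hat v,\qquad p_Y=\lambda:=\sqrt{X_0/Y_0},\qquad p_X=-(1+\ep\phi)/\lambda,
\]
where $X_0=z_0^{\bar m}$ and $Y_0=v_0^{\bar\jmath}$. Then $X=X_0s$ and $Y=Y_0(1-s)$. Up to an exact form,
\[
p_X\,\rmd X+p_Y\,\rmd Y=-Y_0\,\rmd\lambda-\ep\phi\,\rmd X/\lambda .
\]
By Lemma~\ref{lem:periods}, the functions
\[
M_\gamma=-\sum_{i=1}^2b_i\sqrt{X_0Y_0}\,(z_0^mv_0^j)^{l_i}\oint_\gamma\omega_{l_i}
\]
commute. Here
\[
\omega_l=(\hat z^m\hat v^j)^l\,\rmd s=s^\alpha(1-s)^\beta\,\rmd s,\qquad \alpha=lm/\bar m,\quad \beta=lj/\bar\jmath .
\]
As $m\ne j$, the monomials $X_0Y_0$ and $z_0^mv_0^j$ are independent. So the two functions $\sqrt{X_0Y_0}\,(z_0^mv_0^j)^{l_i}$ do not commute. It follows that the classes of $\omega_{l_1}$ and $\omega_{l_2}$ in $H^1(D,\C)$ are linearly dependent.

The curve $D$ is an abelian covering of $\C\setminus\{0,1\}$. Its group multiplies $\hat z$ and $\hat v$ by roots of unity. It acts on $\omega_l$ by $\chi^l$, where the character $\chi$ has order $\operatorname{lcm}(|\bar m|,|\bar\jmath|)$. So we reach a contradiction if $\chi^{l_1}\ne\chi^{l_2}$ and each of the two forms has a non-zero period.

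The Pochhammer loop lifts to a loop in $D$. Up to a non-zero factor, the period of $\omega_l$ over it is~\cite[Sec.~12.43]{WW}
\[
(1-\mathrm e^{2\pi\rmi\alpha})(1-\mathrm e^{2\pi\rmi\beta})\,\frac{\Gamma(\alpha+1)\Gamma(\beta+1)}{\Gamma(\alpha+\beta+2)} .
\]
This is non-zero if $\alpha,\beta\notin\Z$ and $\alpha+\beta+2$ is not a non-positive integer. We distinguish three cases. When $m+j=-1$, we may assume by symmetry that $m\ge1$.

\emph{Case 1: $m+j\ne-1$.} Take $r=2$. Since $(m,j)\neq(-1,-1)$, we have $\chi\neq1$, so $\chi^{-1}\neq\chi^{-2}$.

Suppose first that $m,j\ne-1$. Then $m/\bar m$ and $j/\bar\jmath$ lie in $[\frac13,\frac23]\setminus\{\frac12\}$, so $\alpha,\beta\notin\Z$. Their sum differs from $1$, because $m+j\neq-1$. So $\alpha+\beta+2$ is non-zero and is at least $-\frac23$. Both periods are non-zero.

If $m=-1$, the covering is unramified over $s=0$, and $\alpha=l$. The forms $\omega_{-1}$ and $\omega_{-2}$ have the non-zero residues $1$ and $2j/\bar\jmath$ there. The case $j=-1$ is symmetric.

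\emph{Case 2: $m\ge2$, $j=-m-1$.} Take $r=1$. The order of $\chi$ is $m(m+1)>2$, so $\chi\neq\chi^{-1}$. None of the numbers
\[
\alpha=\pm\frac m{m+1},\qquad \beta=\pm\frac{m+1}m,\qquad \alpha+\beta=\pm\Bigl(2+\frac1{m(m+1)}\Bigr)
\]
is an integer. Both periods are non-zero.

\emph{Case 3: $m=1$, $j=-2$.} Here we use the residue test instead. Drop the constant $-\frac12A^2$, and make the coefficient $AB$ of $U$ equal to $1$ by a canonical scaling $z\mapsto\tau z$, $v\mapsto v/\tau$. Take the coefficient of $U^2$ as $\ep$. Then
\[
K_0=p\,p_v+z/v^2,\qquad K_1=z^2/v^4,\qquad\text{where } p=p_z .
\]
Along the flow of $K_0$, the function $I=\frac12p^2-1/v$ is conserved, and $W=2vp_v+zp$ satisfies $\dot W=3K_0$. Moreover,
\[
\rmd t=-v^2\,\rmd p=-\frac{\rmd p}{(\frac12p^2-I)^2},\qquad z=\frac{pW-2vK_0}{2I}.
\]
The form $\rmd t$ has non-zero residues at $p=\pm\sqrt{2I}$, so $t$ is transcendental over $\C(p)$. Generic trajectories are thus Zariski dense in the common levels of $K_0$ and $I$. Hence $I\in\cF_0$.

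Near $p=\infty$ the solution is meromorphic in $1/p$, and
\[
t=\text{const}+\tfrac43p^{-3}+\tfrac{16}5Ip^{-5}+\tfrac{48}7I^2p^{-7}+\cdots .
\]
Up to sign,
\[
\{I,K_1\}\,\rmd t=2pzv^{-2}\,\rmd p=\Bigl(\frac{3K_0}{I}\,p^2\bigl(\tfrac12p^2-I\bigr)^2\,t+\text{a polynomial in }p\Bigr)\rmd p .
\]
The coefficient of $p^{-1}$ in $p^2(\frac12p^2-I)^2\,t$ is
\[
\Bigl(\frac{12}7-\frac{16}5+\frac43\Bigr)I^2=-\frac{16}{105}I^2\ne0 .
\]
So the residue at $p=\infty$ does not vanish. This contradicts the residue test.
\end{proof}

\end{document}
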